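# The optimal Prokhorov rate in the central limit theorem and in averaging under multiple decorrelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a multiple decorrelation property, Pène proved the Prokhorov rates $n^{-1/2+\alpha}$ in the multidimensional central limit theorem and $\varepsilon^{1/2-\alpha}$ in the averaging method, for every $\alpha>0$. We prove the optimal rates $n^{-1/2}$ and $\varepsilon^{1/2}$, with no logarithmic factor and no additional hypothesis. As a by-product we obtain the Berry–Esseen rate $n^{-1/2}$, in every dimension, for bounded stationary sequences with exponential strong mixing.

## 1. Results

Let $\Omega$ be a metric space and fix $\eta\in(0,1]$. Write $[g]$ for the $\eta$-Hölder constant of $g$ and $\|g\|=\|g\|_\infty+[g]$. We call $g$ *Hölder* if $\|g\|<\infty$.

A probability-preserving system $(\Omega,\nu,T)$ has Pène's property $(\mathcal P_r)$, $r\ge1$, if there are a polynomial $P$ and $\delta\in(0,1)$ such that
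$$\Big|\operatorname{Cov}\Big(\prod_{i\le p}g_i\circ T^{k_i},\prod_{j\le q}g_{p+j}\circ T^{N+l_j}\Big)\Big|\le\Big(1+\sum_i[g_i]\Big)P(l_q)\,\delta^{N-rk_p}$$
for all complex Hölder $g_i$ with $\|g_i\|_\infty\le1$, all increasing sequences $(k_i),(l_j)$ of nonnegative integers, and all $N\ge0$.

Read orbits backwards: put $\omega_j=T^{N-j}\omega$, with $N$ larger than all indices in use. This sequence is stationary. After increasing $r$ to an integer, it satisfies
$$\Big|\operatorname{Cov}\Big(\prod_{i=a-l}^{a}g_i(\omega_i),\prod_{i=a+t}^{a+t+k}g_i(\omega_i)\Big)\Big|\le C\Big(1+\sum_i[g_i]\Big)(1+l)^Ce^{-ct}\tag{D}$$
whenever $\|g_i\|_\infty\le1$ and $t\ge\max(1,2rk)$. We use only stationarity and (D).

For a centered Hölder $f:\Omega\to\mathbb R^d$ put $\Sigma(f)=\sum_{k\in\mathbb Z}\mathbb E[f(\omega_0)\otimes f(\omega_k)]$. Let $\Pi$ denote the Prokhorov distance between laws.

**Theorem 1.** *Let $(\omega_j)$ be stationary and satisfy (D). Let $f$ be centered and Hölder, with $\Sigma(f)$ nondegenerate, and let $S_n=\sum_{j=1}^nf(\omega_j)$. Then*
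$$\Pi\big(S_n/\sqrt n,\ \mathcal N(0,\Sigma(f))\big)\le Cn^{-1/2}.$$
*In particular this holds for Birkhoff sums under $(\mathcal P_r)$, for any $r\ge1$.*

For averaging, let $F:\mathbb R^d\times\Omega\to\mathbb R^d$ be measurable and $C^2$ in $x$. Assume that $F,D_xF,D_x^2F$ are bounded and that $F,D_xF$ are uniformly Hölder in $\omega$. Put $\bar F=\int F(\cdot,\omega)\,d\nu(\omega)$ and $\tilde F=F-\bar F$, and consider
$$\dot x^\varepsilon_t=F(x^\varepsilon_t,T^{\lfloor t/\varepsilon\rfloor}\omega),\qquad \dot w_t=\bar F(w_t),\qquad x_0^\varepsilon=w_0.$$
Let $\Phi(t,t')$ be the resolvent of $\dot y=D\bar F(w_t)y$.

**Theorem 2.** *Assume $(\mathcal P_r)$ and fix $s>0$. Suppose that $\Sigma(\tilde F(w_t,\cdot))$ is nondegenerate for $0\le t\le s$. Then, for $0<\varepsilon\le1$,*
$$\Pi\Big(\frac{x^\varepsilon_s-w_s}{\sqrt\varepsilon},\ \mathcal N(0,\Sigma_F)\Big)\le C\sqrt\varepsilon,\qquad \Sigma_F=\int_0^s\Sigma\big(\Phi(s,t)\tilde F(w_t,\cdot)\big)\,dt.$$

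**Corollary 3.** *Both rates also hold for the difference of probabilities, uniformly over convex Borel sets. In particular, let $(X_j)$ be a bounded, centered, stationary sequence in $\mathbb R^d$ with exponentially decaying strong mixing coefficients and nondegenerate asymptotic covariance $\Sigma$. Then*
$$\sup_{\mathcal S\text{ convex}}\Big|\mathbb P\Big(n^{-1/2}\sum_{j=1}^nX_j\in\mathcal S\Big)-\mathcal N(0,\Sigma)(\mathcal S)\Big|\le Cn^{-1/2}.$$

Indeed, the $\delta$-neighbourhood of the boundary of a convex set has Gaussian measure $O(\delta)$, uniformly in the set. Exponential strong mixing gives (D) for $\omega_j=X_j$, by the covariance inequality for bounded variables.

**Sharpness.** The Bernoulli shift on $(\{\pm1\}^d)^{\mathbb Z}$ has $(\mathcal P_1)$, as one sees by approximating Hölder functions by cylinder functions. If $f$ is the zeroth coordinate, $S_n/\sqrt n$ lies in $n^{-1/2}\mathbb Z^d$, so its distance to the Gaussian is at least $cn^{-1/2}$. The choice $F(x,\omega)=f(\omega)$ shows that Theorem 2 is sharp too.

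### Previous results

Pène [P1, Theorems 2.2 and 3.4] proved the rates $O(n^{-1/2+\alpha})$ and $O(\varepsilon^{1/2-\alpha})$ under $(\mathcal P_r)$ and the above assumptions on $f$ and $F$. To my knowledge these were still the best Prokhorov bounds under those hypotheses. The rate $n^{-1/2}$ was known in other settings:

- For $\Pi$, it holds for independent vectors [Y] and for Markov chains under spectral hypotheses [HP].
- Under decorrelation estimates that are uniform in the length of the long block, it holds for distribution functions [R, J, LP] and for the Kantorovich metric [P2]. The factor $P(l_q)$ in $(\mathcal P_r)$ lacks this uniformity.
- It holds over convex sets for compositions of expanding maps [L].
- In dimension one, it holds in the Wasserstein distance $W_2$ under functional correlation bounds [HL], and in several metrics under physical dependence conditions [Ji].

For real stationary sequences with exponential strong mixing and third moments, Tikhomirov [T] obtained $n^{-1/2}\log^2n$. The rate $n^{-1/2}$ under strong mixing is recorded as unsolved in [LS]. Corollary 3 gives it for bounded, exponentially mixing sequences.

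### Method

Characteristic functions describe the law of $S_n$ down to the spatial scale $n^\alpha$. To reach scale $1$ we use stationarity. The sums over the windows $(j,j+n]$ all have the same law. As $j$ varies, they move like the difference of two almost independent walks, one at each end of the window.

A multiscale argument gives $L^2$ bounds for the conditional densities of one walk (§§4–5). Cauchy–Schwarz turns these into pointwise bounds for the difference of two walks. A supermartingale transfers the pointwise bounds to $S_n$ (§6).

Lemma 5 uses a smoothing device as in Gouëzel [G]. Lemma 6 is a version of the expansion of Tikhomirov [T] and Jan [J]. Lemma 4 is a standard clustering argument. All three are proved below.

## 2. Conventions and decoupling

Constants $c,C$ may depend on the fixed data, and $n$ is large. A quantity is *negligible* if it is $O(n^{-B})$ for every $B$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Our estimates are uniform in their parameters, so polynomially many such events can be intersected.

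Put $\hat\phi(u)=\int e^{iu\cdot x}\phi(x)\,dx$ and $\check\phi(x)=\phi(-x)$. Fix an even smooth probability density $K$ that is positive exactly on the open unit ball, and let $\chi=K*K$. Subscripts on $K,\chi,J,\Psi$ denote dilation: $K_\ell(x)=\ell^{-d}K(x/\ell)$. "Dyadic" means belonging to $\{1,2,4,\dots\}$.

Let $(\zeta_j)$ be i.i.d. with density $K$, independent of $(\omega_j)$. The *walk* of a centered Hölder $f$ is
$$Z_j=S_j+\zeta_j,\qquad S_j=\sum_{i=1}^jf(\omega_i).$$

**Lemma 4.** *Let $q\ge2$, $\Lambda\ge2$, $\|g_i\|_\infty\le1$, $[g_i]\le\Lambda$ and $t_1\le\dots\le t_q$. The joint cumulant of the $g_i(\omega_{t_i})$ has modulus at most $C_q\min(1,\Lambda e^{-c_q(t_q-t_1)})$.*

*Proof.* We may assume $t_q>t_1$. Choose $i$ maximizing $(2r+1)^i(t_{i+1}-t_i)$. This gap is at least $c_q(t_q-t_1)$ and at least $2r(t_q-t_{i+1})$. By (D), the joint moment of every subfamily factorizes across the gap up to $O(\Lambda e^{-c(t_q-t_1)})$. Exact factorization would make the cumulant vanish. ∎

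The sum of these bounds over all times but one is $O(\log^{q-1}\Lambda)$. Consider centered functions with the above bounds. In the moment–cumulant formula only blocks of size at least two occur. Hence, for finite index sets $\mathcal I,\mathcal I'$ and every $p$,
$$\begin{aligned}\Big\|\sum_{k\in\mathcal I}a_k(\omega_k)\Big\|_p&\le C_p|\mathcal I|^{1/2}\log\Lambda,\\ \Big\|\sum_{k\in\mathcal I,\,l\in\mathcal I'}a_{kl}(\omega_k)b_{kl}(\omega_l)\Big\|_p&\le C_p(|\mathcal I||\mathcal I'|)^{1/2}\log^2\Lambda.\end{aligned}\tag{1}$$
For bounded $\Lambda$, the cases $q=2,4$ also give, for any finite set $\mathcal P$ of pairs,
$$\operatorname{Var}\sum_{(k,l)\in\mathcal P}a_{kl}(\omega_k)b_{kl}(\omega_l)\le C|\mathcal P|.\tag{2}$$

**Lemma 5.** *Let $Z,Z'$ be the walks of $f,f'$, built from the same $\omega,\zeta$. Let $t\ge\max(1,2rk)$ and $N=a+k+2$. Let $\mathcal I\subset[0,a]$ and $\mathcal I'\subset[a+t,a+t+k]$ have at most $q\ge1$ elements in total. Put*
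$$O=(Z_i)_{i\in\mathcal I},\qquad O'=(Z'_i-S'_{a+t})_{i\in\mathcal I'}.$$

(a) *The law of $(O,O')$ is within $N^{Cq}e^{-ct}$, in total variation, of the product of its marginals.*

(b) *For $E\in\sigma(O)$ and $l\le a$, (D) remains true, with an extra factor $N^{Cq}$, when its first product is multiplied by $1_E$.*

*Proof.* (a) By (D), the two characteristic functions differ by at most
$$N^C\Big(1+\sum|u_i|\Big)e^{-ct}\prod|\hat K(u_i)|.$$
So the densities differ by at most $C^qN^Ce^{-ct}$. Their supports have volume at most $(CN)^{dq}$.

(b) Write $E=\{O\in\mathcal S\}$ with $\mathcal S$ in a cube of side $CN$. Then $\mathbb P(E\mid\omega)=(1_{\mathcal S}*K^{\otimes\mathcal I})((S_i)_{i\in\mathcal I})$. By Fourier inversion, this is an integral of the functions $\exp(i\sum u_i\cdot S_i)$ against a weight bounded by $(CN)^{dq}\prod|\hat K(u_i)|$. Apply (D) under the integral. ∎

## 3. Low frequencies

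Call an event $E$ *$h$-admissible at time $t$* if it is determined by at most $\sqrt h$ of the positions $Z_0,\dots,Z_t$ and $\mathbb P(E)\ge e^{-\sqrt h}$. Write $\mathbb E_E$ for expectation given $E$.

**Lemma 6.** *Fix $B,c_0>0$ and let $h$ be a large integer. Let $0\le t<N\le h^B$, and let $E$ be $h$-admissible at time $t$. Let $X_j=g_j(\omega_j)$ be real and centered, with $\|g_j\|\le\upsilon\le h^{-4}$. Put*
$$Y_j=\sum_{i=1}^jX_i,\qquad \varphi_j=\mathbb E_Ee^{iY_j},\qquad \kappa_j=-\tfrac12\mathbb E(Y_j-Y_t)^2-\tfrac i6\mathbb E(Y_j-Y_t)^3.$$

(a) *If $\sigma_j:=\mathbb EX_j^2+2\sum_{k=1}^h\mathbb EX_jX_{j-k}\ge c_0\upsilon^2$ for $t+h<j\le N$, then*
$$|\varphi_N|\le2e^{-c_0(N-t)\upsilon^2/8}+h^{-B}.$$

(b) *In all cases,*
$$|\varphi_N-e^{\kappa_N}\varphi_t|\le C\big(h\upsilon+(N-t)h^4\upsilon^4\big)+h^{-B}.$$
*If $t=0$ and there is no conditioning, $h\upsilon$ can be replaced by $h^2\upsilon^2$.*

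*Proof.* Both claims are trivial if $\upsilon<h^{-3B}$. Otherwise, errors of size $e^{-ch}$ are smaller than any fixed power of $\upsilon$.

Fix a large integer $p$. Put $a_0=0$, $a_k=h(2r+1)^{k-1}$ for $1\le k\le p$, $a=a_p$ and $\delta=(h\upsilon)^{p+1}$. For $j\ge t+a$ let
$$b_0=e^{iX_{j+1}}-1,\qquad b_k=e^{i(Y_{j-a_{k-1}}-Y_{j-a_k})}-1.$$
Then
$$e^{iY_{j+1}}-e^{iY_j}=\sum_{k=1}^pb_0\cdots b_{k-1}e^{iY_{j-a_k}}+b_0\cdots b_p\,e^{iY_{j-a}}.$$
Lemma 5(b) separates $b_0\cdots b_{k-1}$ from $1_Ee^{iY_{j-a_k}}$, with error $h^{C\sqrt h}e^{-ch}$. Therefore
$$\varphi_{j+1}-\varphi_j=\sum_{k=1}^pc_{jk}\varphi_{j-a_k}+O(\delta),\qquad c_{jk}=\mathbb E[b_0\cdots b_{k-1}].$$
Taylor's formula gives $c_{jk}=O(h\upsilon^2)$ and $c_j:=\sum_kc_{jk}=-\sigma_{j+1}/2+O(h^3\upsilon^3)$. Use the recursion itself to bound $\varphi_j-\varphi_{j-a_k}$. For $j\ge t+2a$ this yields
$$\varphi_{j+1}=(1+c_j)\varphi_j+O\Big(h^3\upsilon^4\max_{j-2a\le k\le j}|\varphi_k|\Big)+O(\delta).\tag{3}$$

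(a) We have $|1+c_j|\le1-c_0\upsilon^2/3$. Induction in (3) gives
$$|\varphi_j|\le2e^{-c_0(j-t)\upsilon^2/8}+C\delta\upsilon^{-2},$$
the bound being trivial for $j\le t+2a$. Now take $p$ large.

(b) To identify $c_j$, apply (3) without conditioning and with $X_k$ replaced by $0$ for $k\le j-2a$. This does not change $c_j$. The new characteristic functions $\tilde\varphi_j$ equal $1+O(h^2\upsilon^2)$, so $c_j=\tilde\varphi_{j+1}-\tilde\varphi_j+O(h^4\upsilon^4)$. Expanding to third order and using Lemma 4 with $q=2,3$, we get
$$c_j=\kappa_{j+1}-\kappa_j+O(h^4\upsilon^4),\qquad \kappa_{j+1}-\kappa_j=O(\upsilon^2).$$
Thus $\varphi_{j+1}=e^{\kappa_{j+1}-\kappa_j}\varphi_j+O(h^4\upsilon^4)$. Moreover
$$\operatorname{Re}(\kappa_N-\kappa_j)\le|\operatorname{Cov}(Y_N-Y_j,Y_j-Y_t)|\le C\upsilon^2.$$
Iterate from $j_0=\min(N,t+2a)$, where $\kappa_{j_0}=O(h^2\upsilon^2)$ and $\varphi_{j_0}=\varphi_t+O(h\upsilon)$. In the unconditioned case with $t=0$, use $\varphi_{j_0}=1+O(h^2\upsilon^2)$ instead. ∎

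From now on, walks have nondegenerate $\Sigma(f)$. Taking $g_j=u\cdot f$ in (a) gives
$$|\mathbb E_Ee^{iu\cdot S_{t+j}}|\le2e^{-cj|u|^2}+h^{-B}\qquad(|u|\le ch^{-4},\ t+j\le h^B).\tag{4}$$

## 4. Small scales for one walk

Fix $J\in C_c^\infty(\mathbb R^d)$ with $\int J=0$, and put $A=8(d+2)$. For $\ell\ge1$ let $\mathcal T=\{g*J_\ell:\ g\text{ real},\ \|g\|_\infty\le1\}$. This class is translation invariant, and it is bounded and Lipschitz uniformly in $\ell$. Define
$$\mathsf b(L)=\sup\ \mathbb E\max_{k\le L^{20d}}\frac1L\sum_{j=1}^L\phi_{kj}(Z_j),$$
where the supremum is over all arrays $\phi_{kj}\in\mathcal T$.

The maximum lets us handle a starting point that depends on the walk. Let $L$ be large. Suppose that, under some probability $\mathbb Q$,

- $S_a$ lies in a fixed ball of radius $L^{17}$;
- the law of $(Z_{a+j}-S_a)_{1\le j\le L}$ is within $1/L$, in total variation, of its law under $\mathbb P$.

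Maximizing over a $1/L$-net of the ball gives, for all $\phi_j\in\mathcal T$,
$$\mathbb E_{\mathbb Q}\frac1L\sum_{j=1}^L\phi_j(Z_{a+j})\le\mathsf b(L)+C/L.\tag{5}$$

**Lemma 7.** *Let $\ell$ be a large integer and $L_0=\ell^{4A+5}$. Then $\mathsf b(L)\le C\ell^{-A}$ for all $L\in\{L_0^{8^k}:k\ge0\}$.*

*Proof. The first scale.* Choose a real Schwartz function $\Psi$ with $\hat\Psi=1$ on $|u|\le1/2$ and $\hat\Psi=0$ on $|u|\ge1$. Put
$$\Delta=J_\ell*(\Psi_{\sqrt\ell}-\Psi_{\ell^{A+1}}).$$
All moments of $\Psi$ of positive order vanish and $\int J=0$, so $\|J_\ell-\Delta\|_1\le C\ell^{-A}$. For $L=L_0$ we may therefore use test functions $\phi_j=g_j*\Delta$, with $g_j$ supported in a ball of radius $CL_0$. Then $\|\hat\phi_j\|_1\le CL_0^d$, and $\hat\phi_j$ is supported in $\frac12\ell^{-A-1}\le|u|\le\ell^{-1/2}$.

Split $[1,L_0]$ into residue classes modulo $\ell^{2A+3}$. Each class has $\ell^{2A+2}$ elements. Let $X_1,X_2,\dots$ be the variables $\phi_j(Z_j)$ in one class, with partial sums $Y_k$.

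Fix $p$ and apply (4) with $h=\lfloor\ell^{1/9}\rfloor$ to the level sets of $X_{i_1}\cdots X_{i_{2p-1}}$. Those that are not admissible have probability below $e^{-\sqrt h}$. By Fourier inversion,
$$\mathbb E[X_{i_1}\cdots X_{i_{2p-1}}X_k]=O(\ell^{-B})\quad\text{for every }B,\text{ if }i_1,\dots,i_{2p-1}<k.$$
Hence $\mathbb EY_k^{2p}\le\mathbb EY_{k-1}^{2p}+C_p(1+\mathbb EY_{k-1}^{2p-2})$, and by induction $\mathbb EY_k^{2p}\le C_pk^p$. It follows that
$$\Big\|L_0^{-1}\sum_j\phi_j(Z_j)\Big\|_{2p}\le C_p\ell^{-A-1}.$$
The maximum over $L_0^{20d}$ rows costs a factor $L_0^{10d/p}$, which is at most $\ell$ for large fixed $p$. So $\mathsf b(L_0)\le C\ell^{-A}$.

*From $L$ to $L^8$.* Cut $[1,L^8]$ into blocks of length $L$. Group them into progressions of $L^2$ blocks with step $L^6$. Fix a progression, and condition each block on the positions in the earlier blocks of that progression.

There are at most $L^3$ such positions, and the gap is $L^6-L$. By Lemma 5(a) and Markov's inequality, the conditional measure satisfies the hypotheses of (5), except with probability $e^{-cL^6}$.

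For each row, the block averages minus their conditional means are bounded martingale differences. By Azuma's inequality, the maximum over $L^{160d}$ rows of their mean has expectation $O(\sqrt{\log L}/L)$. Averaging over progressions gives
$$\mathsf b(L^8)\le\mathsf b(L)+CL^{-1/2}.$$
These errors sum to $O(L_0^{-1/2})=O(\ell^{-A})$. ∎

## 5. Pointwise bounds for the difference of two walks

We now fix the parameters. Put
$$I=m^{20(4d+6)},\qquad h=I^4,\qquad M=h^5,\qquad h_0=\lfloor m^{1/5}\rfloor,$$
where $m$ is the largest dyadic number for which $M^{20A}\le n^{0.01}$. Each parameter is comparable to a small positive power of $n$.

Let $G$ be an integer with $n^{0.01}\le G\le n^{0.6}$. Write $\operatorname{av}_j$ for the average over $G<j\le2G$, and put
$$\langle y\rangle=1+|y|/\sqrt G,\qquad \beta(y)=G^{-d/2}\langle y\rangle^{-d-10}.$$

**Proposition 8.** *Let $Z,Z'$ be independent walks of $f,f'$, and let $t\le n$. Let $E,E'$ be $h$-admissible at time $t$ for the respective walks. Assume $|S_t-z|\le2$ on $E$ and $|S_t'-z'|\le2$ on $E'$, for some points $z,z'$. Let $p_j$ be the density of $(Z'_{t+j}-z')-(Z_{t+j}-z)$ given $E\cap E'$. Let $\Gamma_j$ be the density of $\mathcal N(0,j\Sigma(f)+j\Sigma(f'))$.*

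*Then, for $J\in C_c^\infty$ with $\int J=0$ and dyadic $\ell\le M$,*
$$\operatorname{av}_j\Big\|\frac{p_j*J_\ell}{\beta}\Big\|_\infty\le C_J\,\ell^{-d-2},\qquad \operatorname{av}_j\Big\|\frac{p_j*\chi_{2m}-\Gamma_j}{\beta}\Big\|_\infty\le Cm^{-d-2}.$$

*Proof.* Let $\pi_j$ be the density of $Z_{t+j}-z$ given $E$, and let $\gamma_j$ be that of $\mathcal N(0,j\Sigma(f))$. Put $P(j,y)=G^{d/2}\pi_j(y)$, and define a measure $\mu$ by $\int\phi\,d\mu=\operatorname{av}_jG^{-d/2}\int\phi(j,y)\,dy$. Convolutions act on $y$.

*Step 1: moments.* For every $B$,
$$\int\langle y\rangle^BP\,d\mu\le C_B.\tag{6}$$
To see this, cut $(t,t+j]$ at the times $t+j_k$, where $j_0=h$ and $j_{k+1}=\min(j,j_k+\lfloor j_k/(2r)\rfloor)$. The first piece contributes $O(h)$. By Lemma 5(a) and (1), the sum over $(t+j_k,t+j_{k+1}]$ has conditional $L^B$ norm $O(\sqrt{j_k})$. These bounds add up to $O(\sqrt G)$.

*Step 2: the scale $M$.* For $|u|\le m/\sqrt G$, Lemmas 4 and 6(b) give
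$$|\hat\pi_j(u)\hat K(Mu)-\hat\gamma_j(u)|\le CM^2G^{-1/2}.$$
The range $m/\sqrt G<|u|\le ch^{-4}$ contributes negligibly by (4). So does the range $|u|>ch^{-4}$, by the decay of $\hat K(Mu)$. Fourier inversion gives
$$\|P*K_M-G^{d/2}\gamma_j\|_\infty\le CG^{-1/4}.\tag{7}$$
In particular $P*K_M\le C_0$ for a constant $C_0$.

*Step 3: smaller scales in $L^1$.* For dyadic $\ell\le M$ we claim
$$\int|P*J_\ell|\,d\mu\le C\ell^{-A}.\tag{8}$$
We may assume $\ell$ is large. Since $L_0^2\le G$, some scale $L$ of Lemma 7 satisfies $L^2\le G<L^{16}$. Cut $(t+G,t+2G]$ into blocks of length $L$, leaving out a fraction at most $1/L$ of the times.

By Lemma 5(a), conditioning on $E$ changes the law of the increments in each block by at most $n^{C\sqrt G}e^{\sqrt h-cG}\le1/L$. So (5) applies to each block. Use it, and Lemma 7, with the kernel $\check J$ and
$$\phi_j=\big(\operatorname{sign}(\pi_j*J_\ell)*\check J_\ell\big)(\cdot-z).$$
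This gives (8).

*Step 4: an $L^3$ bound.* Telescoping (8) with $J=K-K_2$ gives $\int|P*K_\ell-P*K_M|\,d\mu\le C\ell^{-A}$.

The density $\pi_j$ is a measure convolved with $K$, and $K\le C\ell^dK*K_\ell$. Thus $P\le C\ell^dP*K_\ell$. For a large constant $C'$, the inequality $P>C'\ell^d$ therefore forces $P*K_\ell>2C_0$. Hence
$$\mu\{P>C'\ell^d\}\le C\ell^{-A},$$
and this set is empty for $\ell=M$. Since $A>3d$ and $\int P\,d\mu=1$, we obtain $\int P^3d\mu\le C$.

*Step 5: Cauchy–Schwarz.* Put $\|\phi\|_*^2=\int\phi^2\langle y\rangle^{2d+20}d\mu$. Hölder's inequality gives
$$\|\phi\|_*^2\le\Big(\int|\phi|\,d\mu\Big)^{1/4}\Big(\int|\phi|\langle y\rangle^{8d+80}d\mu\Big)^{1/4}\Big(\int|\phi|^3d\mu\Big)^{1/2}.$$
Consequently $\|P\|_*+\|P*K_M\|_*\le C$ and $\|P*J_\ell\|_*\le C\ell^{-A/8}=C\ell^{-d-2}$. From (6) and (7) we also get $\|P*K_M-G^{d/2}\gamma_j\|_*\le CG^{-1/8}$. The same bounds hold for the second walk.

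Since $\langle y-y'\rangle\le\langle y\rangle\langle y'\rangle$, Cauchy–Schwarz in space and then in $j$ gives, for any functions $a_j,a'_j$,
$$\operatorname{av}_j\|(a'_j*\check a_j)/\beta\|_\infty\le\|G^{d/2}a'\|_*\,\|G^{d/2}a\|_*.$$
As $p_j=\pi'_j*\check\pi_j$, the first claim follows. We also get $\operatorname{av}_j\|(p_j*\chi_M-\Gamma_j)/\beta\|_\infty\le CG^{-1/8}$. Telescoping from $2m$ to $M$ with $J=\chi-\chi_2$ gives the second claim. ∎

## 6. From the scale $m$ to the scale $1$

Let $U$ be an $\mathbb R^d$-valued function of $(\omega_1,\dots,\omega_n)$. Let $U^{(j)}$ be the same function of $(\omega_{j+1},\dots,\omega_{j+n})$. By stationarity, the vectors
$$W_j=U^{(j)}+\zeta_{n+j}-\zeta_j$$
all have the same density $\rho$. Let $\gamma$ be a centered Gaussian density whose covariance has eigenvalues in $[cn,Cn]$. Put $H=\lfloor2n^{0.6}\rfloor$. We make two assumptions.

**(H1)** W.o.p. $|U|\le m\sqrt n$. For $\ell\in\{m,2m\}$ and all $y$,
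$$|\rho*\chi_\ell(y)-\gamma(y)|\le Cn^{-1/2}(1+|y|/\sqrt n)^3\gamma(y)+n^{-d/2-0.65}.$$

**(H2)** There are fixed centered Hölder $f,f'$ with nondegenerate $\Sigma(f),\Sigma(f')$, and a random vector $v$, such that w.o.p. $|v|\le n^{-0.4}$ and
$$\Big|U^{(j)}-U-jv-\sum_{i=1}^j\big(f'(\omega_{n+i})-f(\omega_i)\big)\Big|\le n^{-0.09}\qquad(0\le j\le H).$$

For $U=S_n$, (H2) holds exactly, with $f'=f$ and $v=0$.

**Proposition 9.** *Under (H1) and (H2), every closed set $\mathcal S$ satisfies*
$$\mathbb P(U\in\mathcal S)\le\int_{\operatorname{dist}(y,\mathcal S)\le C}\gamma(y)\,dy+Cn^{-1/2}.$$

We first record some consequences of (H1). Let $\mathcal B=\{\gamma\ge n^{-d/2-0.6}\}$, on which $|y|\le C\sqrt{n\log n}$. Integrating (H1) over $|y|\le2m\sqrt n$ gives
$$\|\rho*\chi_m-\gamma\|_1\le Cn^{-1/2},\qquad \int_{\mathbb R^d\setminus\mathcal B}\rho*\chi_{2m}\le Cn^{-0.59}.\tag{9}$$
For $y\in\mathcal B$ and $|e|\le n^{0.4}$,
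$$\gamma(y+e)\ \text{ and }\ \rho*\chi_{2m}(y+e)\ \text{ both equal }\ (1+O(n^{-0.05}))\gamma(y).\tag{10}$$
Hence, for $y\in\mathcal B$ and $m\le a\le n^{0.39}$,
$$\mathbb P(|W_0-y|\le a)\le Ca^d\gamma(y).\tag{11}$$

The main step is the following lemma.

**Lemma 10.** *Let $J$ be smooth, supported in $|x|\le4$, with $\int J=0$. There is a constant $C_*$ such that every kernel $\mathcal J=\sum_{\ell<m\text{ dyadic}}c_\ell J_\ell$ with $|c_\ell|\le\ell$ satisfies*
$$\int(|\rho*\mathcal J|-C_*\gamma)_+\le Cn^{-1/2}.$$

*Proof.* Replacing $\mathcal J$ by $-\mathcal J$, it suffices to prove the bound without the absolute value.

*Step 1: a nonnegative kernel.* The kernel $\mathcal J$ is $O(\log m)$ and supported in $|x|\le2m$. So $|\mathcal J|\le m^{d+1}\chi_{2m}$, and
$$\psi=m^{d+1}\chi_{2m}+\mathcal J\ge0.$$
This function is supported in $|x|\le4m$, bounded by $Cm$, and $C$-Lipschitz.

Let $G$ be as in §5 and $\Gamma=\operatorname{av}_j\Gamma_j$. We have $|\nabla\Gamma_j|\le CG^{-1/2}\beta$, and $\beta(\cdot+e)\le C\beta$ for $|e|\le\sqrt G$. If $|v|\le2n^{-0.4}$, then $|jv|\le4n^{-0.1}\sqrt G$ for $j\le 2G$. Proposition 8 therefore gives
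$$\operatorname{av}_j(p_j*\psi)(y-jv)\le k_1(y),\qquad k_1:=m^{d+1}\Gamma+C_1\beta.\tag{12}$$
For a larger constant $C_2$, the function $k_2=m^{d+1}\Gamma+C_2\beta$ similarly satisfies
$$k_1(y+e)\le k_2*\chi_{2m}(y)\qquad(|e|\le1).\tag{13}$$

Put $C_*=1+C_2\int\beta$. It does not depend on $G$ or on the $c_\ell$. The mass of $k_2$ outside $|e|\le n^{0.4}$ is $O(m^{d+1}/n)$, and $\rho*\chi_{2m}\le Cn^{-d/2}$. So (10) gives
$$\rho*\chi_{2m}*k_2(y)\le(m^{d+1}+C_*-1+o(1))\gamma(y)\qquad(y\in\mathcal B).\tag{14}$$
On the bad set $\mathcal E=\{y\in\mathcal B:\rho*\mathcal J(y)>C_*\gamma(y)\}$, however,
$$\rho*\psi(y)\ge(m^{d+1}+C_*-o(1))\gamma(y).\tag{15}$$
We will show that $\mathcal E$ is sparse.

*Step 2: a Frostman-type choice of ball.* Let $\mathcal Y_0$ be a maximal $1$-separated subset of $\mathcal E$, and put
$$\Theta=\max_{x\in\mathbb R^d,\ 1\le R\le n^{0.3}}\frac{|\mathcal Y_0\cap\bar B(x,R)|}{R^{d-1.9}}.$$
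We claim that $\Theta\le n^{0.02}$. Suppose not. Take a maximizing ball, of radius $R$, and let $\mathcal Y$ be its intersection with $\mathcal Y_0$. Then $|\mathcal Y|=\Theta R^{d-1.9}\le CR^d$, so $R\ge cn^{0.0105}$.

Put $G=\lfloor R^2/I\rfloor$ and $t_i=2Gi$. Then $n^{0.01}\le G\le n^{0.6}$ and $t_I\le H$.

*Step 3: two independent walks.* Let $Z,Z'$ be independent walks of $f,f'$. Let $\bar Z,\bar Z'$ be their roundings to $n^{-d-4}\mathbb Z^d$. Fix $x,v\in n^{-1}\mathbb Z^d$ with $|x|\le n$ and $|v|\le2n^{-0.4}$. Define
$$V_j=x+jv+\bar Z'_j-\bar Z_j,$$
$$\Xi_i=\operatorname{av}_j\sum_{y\in\mathcal Y}\psi(y-V_{t_i+j}),\qquad \bar\Xi_i=\sum_{y\in\mathcal Y}k_1(y-V_{t_i}),\qquad \lambda=\frac{G^{0.95}}{\Theta m^{3d+5}}.$$
We show that the following hold w.o.p.:
$$|V_j-V_{j'}|\le m\sqrt{|j-j'|}\qquad(j,j'\le H),\tag{16}$$
$$\lambda\Xi_i\le m^{-d-2}\qquad(i<I),\tag{17}$$
$$\sum_{i<I}\log(1+\lambda\Xi_i)\le\lambda\sum_{i<I}\bar\Xi_i+\log^2n.\tag{18}$$
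Estimate (16) follows from (1).

*Proof of (17).* Let $\mathsf N$ count the pairs $(j,y)$ with $G<j\le2G$, $y\in\mathcal Y$ and $|V_{t_i+j}-y|\le4m$. Expand $\mathsf N^p$, order the $p$ times, and consider two successive times at distance $a\ge0$.

On (16), the corresponding points of $\mathcal Y$ are within $9m\sqrt{1+a}\le R$ of each other. Given the earlier point, there are thus at most $\Theta(9m\sqrt{1+a})^{d-1.9}$ choices for the later one.

Now fix the points, drop the event (16), and condition on $Z$. Given the earlier visits, the next visit has probability at most $Cm^d(1+a)^{-d/2}$, unless the earlier visits have negligible probability. For $a\geq1$ this follows from (4) for $Z'$ with parameter $h_0$, by Fourier inversion after smoothing with $K_m$. For $a=0$ it is trivial.

The product of these two bounds, summed over $a\le G$, is at most $C\Theta m^{2d}G^{0.05}$. The first pair $(j,y)$ has at most $n^d$ choices. Hence
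$$\mathbb E[\mathsf N^p;\ (16)\text{ holds}]\le C_pn^d(\Theta m^{2d}G^{0.05})^{p-1}$$
for every $p$. So w.o.p. $\mathsf N\le\Theta m^{2d+1}G^{0.05}$. Since $\Xi_i\le Cm\mathsf N/G$, (17) follows.

*Proof of (18).* Put
$$\mathcal M_i=\prod_{k<i}\frac{1+\lambda\Xi_k}{1+\lambda\bar\Xi_k}.$$
Expand the averages defining the $\Xi_k$. This writes $\mathcal M_i$ as an average, over $(j_0,\dots,j_{i-1})$, of nonnegative terms bounded by $n^{CI}$. Each term depends only on the rounded positions at the times $t_k$ and $t_k+j_k$ with $k<i$.

For one such term, condition on these rounded positions and on those at time $t_i$. The atoms are products $E\cap E'$, and each walk is observed at no more than $2I\le\sqrt h$ times. There are at most $n^{CI}$ atoms. Those with a non-admissible factor have total probability at most $n^{CI}e^{-I^2}$.

On every other atom, (12) bounds the conditional mean of $\lambda\Xi_i$ by $\lambda\bar\Xi_i+n^{-2}$, where the last term accounts for rounding. Therefore
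$$\mathbb E\mathcal M_{i+1}\le(1+n^{-2})\mathbb E\mathcal M_i+n^{CI}e^{-I^2}.$$
So $\mathbb E\mathcal M_I\le2$, and Markov's inequality gives (18).

There are only polynomially many pairs $(x,v)$. Hence w.o.p. (16)–(18) hold for all of them simultaneously.

*Step 4: stationarity.* Now take the two ends of the actual window:
$$Z_j=\sum_{i=1}^jf(\omega_i)+\zeta_j,\qquad Z'_j=\sum_{i=1}^jf'(\omega_{n+i})+\zeta_{n+j}\qquad(0\le j\le H).$$
By Lemma 5(a), their joint law is within $n^{CH}e^{-cn}$ of that of independent walks. So the conclusion of Step 3 holds for them as well.

That conclusion covers all $(x,v)$, so we may choose for $(x,v)$ the rounding of the random pair $(U,v)$ in (H2). Then w.o.p. $|V_j-W_j|\le2n^{-0.09}$ for all $j\le H$.

Let $y_*$ minimize $\gamma$ on $\mathcal Y$. By (16), all $\Xi_i$ vanish unless $|W_0-y_*|\le CmR$. Combining (13), (17) and (18), we get w.o.p.
$$(1-m^{-d-2})\sum_{i<I}\Xi_i\le\sum_{i<I}\sum_{y\in\mathcal Y}k_2*\chi_{2m}(y-W_{t_i})+\frac{\log^2n}{\lambda}1_{\{|W_0-y_*|\le CmR\}}.$$
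On the left, use
$$\psi(y-V_j)\ge\psi(y-W_j)-Cn^{-0.09}1_{\{|y-W_j|\le4m\}}.$$
Take expectations and divide by $I$. Every $W_j$ has density $\rho$, so (11), (14) and (15) give
$$(1-o(1))\sum_{y\in\mathcal Y}\gamma(y)\le\frac{C\log^2n}{\lambda I}(mR)^d\gamma(y_*).$$
The right side is at most
$$Cm^{4d+5}I^{-1/20}(\log^2n)\,\Theta R^{d-1.9}\gamma(y_*)=\frac{C\log^2n}{m}\,|\mathcal Y|\,\gamma(y_*).$$
This is a contradiction. Thus $\Theta\le n^{0.02}$.

*Step 5: conclusion.* It follows that $\mathcal E$ occupies a fraction $O(n^{0.02-0.57})$ of every cube of side $cn^{0.3}$. By (10), $\int_{\mathcal E}\rho*\chi_{2m}\le Cn^{-0.55}$. Together with (9), this gives
$$\int(\rho*\mathcal J-C_*\gamma)_+\le m^{d+1}\int_{\mathcal E\cup(\mathbb R^d\setminus\mathcal B)}\rho*\chi_{2m}\le Cn^{-1/2}.\qquad∎$$

*Proof of Proposition 9.* Put $\rho_0=\rho*\chi_{\ell_0}$, where $\ell_0$ is a dyadic constant.

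Apply Lemma 10 to $\ell_0(\chi_{\ell_0}-\chi_m)$, with $J=\chi-\chi_2$. The constant $C_*$ does not depend on $\ell_0$, so we may fix $\ell_0\ge2C_*$. With (9) we get
$$\int(\gamma/2-\rho_0)_+\le Cn^{-1/2}.\tag{19}$$

Next let $\mathbf J(x)=\int_1^2x\,\chi_a(x)\,da/a$. This vector field is odd, and $\operatorname{div}\mathbf J=\chi-\chi_2$. Hence
$$\rho_0-\rho*\chi_m=\operatorname{div}\mathbf v,\qquad \mathbf v=\rho*\sum_{\ell_0\le\ell<m\text{ dyadic}}\ell\,\mathbf J_\ell.$$
Lemma 10, applied to each coordinate, gives a constant $C_3$ with
$$\int(|\mathbf v|-C_3\gamma)_+\le Cn^{-1/2}.\tag{20}$$

Put $\phi=(1-\operatorname{dist}(\cdot,\mathcal S)/(2C_3))_+$ and $\mathcal U=\{0<\operatorname{dist}(\cdot,\mathcal S)<2C_3\}$. Almost everywhere $|\nabla\phi|\le1_{\mathcal U}/(2C_3)$. Integrating by parts and using (9) and (20),
$$\int\phi\rho_0\le\int\phi\gamma+\tfrac12\int_{\mathcal U}\gamma+Cn^{-1/2}.$$
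By (19), $\int_{\mathcal U}\phi\rho_0\ge\frac12\int_{\mathcal U}\phi\gamma-Cn^{-1/2}$. Subtracting, and using $\phi\le1$,
$$\int_{\mathcal S}\rho_0\le\int_{\mathcal S\cup\mathcal U}\gamma+Cn^{-1/2}.$$
Finally, $\rho_0$ is the density of $U$ plus a bounded random vector. Apply the last inequality to a bounded enlargement of $\mathcal S$. ∎

## 7. Proof of Theorems 1 and 2

This section uses only stationarity and (D). Theorem 1 is the case $F(x,\omega)=f(\omega)$, $s=1$, $\varepsilon=1/n$. In that case the term $Q$ below vanishes and §§7.1–7.2 are trivial.

Put $n=\lfloor s/\varepsilon\rfloor$, $t_k=\varepsilon k$ and $\xi_k=\omega_{n-k}$, so that $(\xi_k)$ is the forward orbit. Let $b_l=D_x\tilde F(w_{t_l},\cdot)$ and
$$q_l^0(z)=\varepsilon^{-1}\big[\bar F(w_{t_l}+\sqrt\varepsilon z)-\bar F(w_{t_l})-\sqrt\varepsilon D\bar F(w_{t_l})z\big],\qquad q_l=q_l^0*K.$$
The second derivatives of $q_l^0$ are bounded and $K$ is even. Hence $|q_l-q_l^0|\le C$, $|q_l(z)|\le C(1+|z|)^2$ and $|\nabla q_l(z)|\le C(1+|z|)$. Each higher derivative of $q_l$ is bounded. Define
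$$y_k=\sum_{l<k}\Phi(t_k,t_l)\tilde F(w_{t_l},\xi_l),\qquad Q_k=\varepsilon\sum_{l<k}\Phi(t_k,t_l)\big[b_l(\xi_l)y_l+q_l(\sqrt\varepsilon y_l)\big].$$
Put $Y=y_n$, $Q=Q_n$ and $U=Y+Q$. By (1),
$$\|y_k-y_l\|_p\le C_p\sqrt{|k-l|},\qquad \|Q_k-Q_l\|_p\le C_p\sqrt{\varepsilon|k-l|}.\tag{21}$$
So w.o.p. the same bounds hold pointwise, with $m$ in place of $C_p$.

Write $Y=\sum_{k<n}g(t_k,\xi_k)$, where $g(t,\cdot)=\Phi(t_n,t)\tilde F(w_t,\cdot)$. The derivative $\partial_tg$ is bounded in Hölder norm and Lipschitz in $t$ for the supremum norm. By continuity, $\Sigma(g(t,\cdot))$ is uniformly nondegenerate. By the exponential decay of covariances, $\Sigma_n=\operatorname{Cov}(Y)$ satisfies
$$\varepsilon\Sigma_n=\Sigma_F+O(\varepsilon).\tag{22}$$
Let $\gamma$ be the density of $\mathcal N(0,\Sigma_n)$. The part of $Q$ that contains the $b_l$ is the bilinear form
$$Q^{\rm b}=\varepsilon\sum_{k<l<n}B_l(\xi_l)\,g(t_k,\xi_k),\qquad B_l=\Phi(t_n,t_l)\,b_l\,\Phi(t_l,t_n).$$

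### 7.1. Approximation of the solution

We claim that w.o.p.
$$|(x^\varepsilon_s-w_s)/\varepsilon-U|\le C.\tag{23}$$
Put $\tilde x_k=w_{t_k}+\varepsilon(y_k+Q_k)$. We have $\Phi(t_{k+1},t_k)=\mathrm{Id}+\varepsilon D\bar F(w_{t_k})+O(\varepsilon^2)$. The definitions and (21) therefore give, w.o.p.,
$$\tilde x_{k+1}=\tilde x_k+\varepsilon F(\tilde x_k,\xi_k)-\varepsilon\Delta_k(y_k,Q_k)+O(\varepsilon^2),$$
where
$$\Delta_k(z,z')=\tilde F(w_{t_k}+\varepsilon(z+z'),\xi_k)-\tilde F(w_{t_k},\xi_k)-\varepsilon b_k(\xi_k)z.$$

Fix $|z|\le m\sqrt n$ and $|z'|\le Cm$. Then $\Delta_k(z,z')$ is a centered function of $\xi_k$ with bounded Hölder constant, and
$$|\Delta_k|\le Cm^2\varepsilon,\qquad|\partial_z\Delta_k|\le Cm\varepsilon^{3/2},\qquad|\partial_{z'}\Delta_k|\le C\varepsilon.$$
Apply (1) on a $1/n$-net of such pairs $(z,z')$. It shows that w.o.p., for all $(z,z')$, the sum of $\Delta_k(z,z')$ over any interval of length at most $\sqrt n$ is $O(m^3\varepsilon n^{1/4})$.

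On such an interval, freezing $(y_k,Q_k)$ at its initial value changes each term by $O(m^2\varepsilon n^{-1/4})$, by (21). Hence all partial sums of $\Delta_k(y_k,Q_k)$ are $O(m^3n^{-1/4})=o(1)$.

The true solution satisfies $x^\varepsilon_{t_{k+1}}=x^\varepsilon_{t_k}+\varepsilon F(x^\varepsilon_{t_k},\xi_k)+O(\varepsilon^2)$. The discrete Gronwall inequality gives $|x^\varepsilon_{t_n}-\tilde x_n|\le C\varepsilon$. Since $|s-t_n|\le\varepsilon$, (23) follows.

### 7.2. Verification of (H2)

Take
$$f'=\Phi(s,0)\tilde F(w_0,\cdot),\qquad f=\tilde F(w_s,\cdot),\qquad v=\varepsilon\sum_{i=1}^n\partial_tg(t_{n-i},\omega_i).$$
By (1), $|v|\le n^{-0.4}$ w.o.p. We have
$$Y^{(j)}-Y=\sum_{i=1}^j\big[g(t_{j-i},\omega_{n+i})-g(t_{n-i},\omega_i)\big]+\sum_{i=j+1}^n\big[g(t_{n-i}+\varepsilon j,\omega_i)-g(t_{n-i},\omega_i)\big].$$
By Taylor's formula and (1), for $j\le H$ this differs from $\sum_{i\le j}(f'(\omega_{n+i})-f(\omega_i))+jv$ by a term of $L^p$ norm
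$$O\big(\varepsilon j^{3/2}+(\varepsilon j)^2\sqrt n\log n\big)=O(n^{-0.1}).$$

The same decomposition gives $\|y_l^{(j)}-y_l\|_p\le C_p\sqrt j$. So the shift changes $Q-Q^{\rm b}$ by $O(\sqrt{\varepsilon j})$ in $L^p$.

In $Q^{\rm b}$, the shift adds or removes pairs with one index in an interval of length $j$. For the remaining pairs it changes the functions by $O(\varepsilon j)$ in supremum norm. By (1), the total change in $L^p$ is $O(\sqrt{\varepsilon j}+\varepsilon j\log^2n)=O(n^{-0.2})$. Markov's inequality with large $p$ gives (H2).

### 7.3. Verification of (H1)

The bound on $|U|$ follows from (21).

Call $\mathbf L=n^{-1/2}\sum_{l<n}a_l(\xi_l)$ a *statistic* if the $a_l$ are centered, vector valued of fixed dimension, and bounded in Hölder norm. Call a smooth function $\phi$ *tame* if, for some $k$, it and each of its derivatives are $O((1+|z|)^k)$. All these bounds are to be uniform in $n$. A star denotes replacement by a centered Gaussian family with the same covariances.

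For a tame $\phi$ and a statistic $\mathbf L$, we claim
$$\mathbb E[\phi(\mathbf L)e^{iu\cdot Y}]\ \text{ is negligible}\qquad(m/\sqrt n\le|u|\le ch_0^{-4}),\tag{24}$$
$$\mathbb E[\phi(\mathbf L)e^{iu\cdot Y}]=\mathbb E[\phi(\mathbf L^*)e^{iu\cdot Y^*}]+O(m^4n^{-1/2})\qquad(|u|\le m/\sqrt n).\tag{25}$$

To prove this, cut $\phi$ off smoothly at radius $n^\tau$. By (1) the cost is negligible. For small $\tau>0$, the Fourier transform of the resulting function is $O(m(1+|u'|)^{-B})$ for every $B$. So it suffices to estimate $\mathbb E\exp(iu\cdot Y+iu'\cdot\mathbf L)$ for $|u'|\le\sqrt m$. We use Lemma 6 with parameter $h_0$.

In the range (24), $n^{-1/2}|u'|=o(|u|)$, so part (a) applies with $\upsilon=C|u|$. In the range (25), part (b) with $\upsilon=Cm/\sqrt n$, together with Lemma 4, gives the Gaussian value up to $O(m^3n^{-1/2})$. Both claims follow.

*Intermediate frequencies.* Each coordinate of $Q$ is a sum of $O(n)$ terms $\phi(\mathbf L)$, and products of such terms have the same form. Expand $e^{iu\cdot Q}$ to a fixed order $p$. By (21), the remainder is $O(|u|^p)$ in $L^1$. As $p$ is arbitrary, (24) shows that $\mathbb Ee^{iu\cdot U}$ is negligible for $m/\sqrt n\le|u|\le ch_0^{-4}$.

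*Low frequencies.* For $|u|\le m/\sqrt n$, Lemma 6(b) and (21) give
$$\mathbb Ee^{iu\cdot U}=\hat\gamma(u)\big(1-\tfrac i6\mathbb E(u\cdot Y)^3\big)+iu\cdot\mathbb E[Qe^{iu\cdot Y}]+O(m^6/n).\tag{26}$$
The third moments of $Y$ are $O(n)$ by Lemma 4.

Cut $[0,n)$ into $O(n^{1/3})$ intervals of length at most $n^{2/3}$. Form $Q'$ from $Q$ by replacing each term of $Q^{\rm b}$ whose indices lie in the same interval by its expectation. These expectations add up to $O(1)$, and (2) gives $\|Q-Q'\|_2\le Cn^{-1/6}$.

The rest of $Q^{\rm b}$ is a sum of $O(n^{1/3})$ products of two statistics. Also, $Q-Q^{\rm b}$ is an average of terms $\phi(\mathbf L)$. So (25) gives
$$\mathbb E[Qe^{iu\cdot Y}]=\widehat{\bar Q\gamma}(u)+O(m^4n^{-1/6}),\qquad \bar Q(z)=\mathbb E[Q'^*\mid Y^*=z].\tag{27}$$
Here the family made Gaussian is $(g(t_l,\xi_l),B_l(\xi_l))_{l<n}$.

Each member of this family has covariance $O(1)$ with $Y$. Given $Y^*=z$, the means are therefore linear in $z$ with coefficients $O(1/n)$. The conditional covariances do not depend on $z$ and are $O(e^{-c|k-l|}+1/n)$. It follows that $z\mapsto\bar Q(\sqrt n z)$ is tame, is $O((1+|z|)^2)$, and has gradient $O(1+|z|)$. Thus
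$$\tilde\gamma=\gamma-\tfrac16\mathbb E[(Y\cdot\nabla)^3]\gamma-\operatorname{div}(\bar Q\gamma)$$
satisfies
$$|\tilde\gamma(z)-\gamma(z)|\le Cn^{-1/2}(1+|z|/\sqrt n)^3\gamma(z).$$
The modulus of its Fourier transform has negligible integral over $|u|>m/\sqrt n$. By (26) and (27), that transform equals $\mathbb Ee^{iu\cdot U}+O(m^5n^{-2/3})$ for $|u|\le m/\sqrt n$.

*Inversion.* For $\ell\in\{m,2m\}$, the Fourier transform of $\rho*\chi_\ell$ is $\hat K(u)^2\hat\chi(\ell u)\,\mathbb Ee^{iu\cdot U}$. The smoothing factor is $1+O(m^4/n)$ for $|u|\le m/\sqrt n$, and it has negligible integral over $|u|>ch_0^{-4}$. Therefore
$$\|\rho*\chi_\ell-\tilde\gamma\|_\infty\le Cm^{d+5}n^{-d/2-2/3}\le n^{-d/2-0.65}.$$
This proves (H1).

### 7.4. Conclusion

Proposition 9, rescaled by $\sqrt\varepsilon$, gives
$$\Pi\big(\sqrt\varepsilon\,U,\ \mathcal N(0,\varepsilon\Sigma_n)\big)\le C\sqrt\varepsilon.$$
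By (22), this Gaussian law is within $O(\varepsilon)$ of $\mathcal N(0,\Sigma_F)$ in total variation. By (23), the laws of $\sqrt\varepsilon\,U$ and $(x^\varepsilon_s-w_s)/\sqrt\varepsilon$ are within $O(\sqrt\varepsilon)$ in $\Pi$. Theorems 1 and 2 follow. ∎
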